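\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=purple]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}[section]
\newtheorem{introprop}[introthm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{Rels}{Related Works}
\newtheorem*{Out}{Outline of the paper}
\newtheorem*{NoCon}{Notation and Conventions}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Auteq}{Auteq}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Supp}{Supp}
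\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}

\newcommand{\hcat}{h_{\mathrm{cat}}}
\newcommand{\numg}[1]{{#1}^{N}}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\RB}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\OO}{\mathscr{O}}

\title[Canonical twists and categorical entropy]
{Canonical Twists and Categorical Entropy:
A Short Proof of the Gromov--Yomdin Property
for Finite Albanese Morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yoshida's theorem that categorical entropy, mass
growth, and the logarithm of the numerical spectral radius coincide for every
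autoequivalence of a smooth projective variety with finite Albanese morphism.
The point is that twists by the canonical bundle may be ignored when one counts
the cones needed to build an object. On the general-type factor of Kawamata's
cover, a vector bundle is then built in a number of steps proportional to its
rank, and the index theorem on the abelian factor identifies the relevant ranks
with Euler characteristics. The proof needs no existence theorem for stability
conditions, no lift of the autoequivalence to a cover, and no normal form.
It does not assume the case of abelian varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Consider a smooth complex projective variety $X$, its bounded derived category
$D^b(X)$, and the group $\Auteq(X)$ of exact $\CB$-linear autoequivalences of
$D^b(X)$. Three growth rates are attached to $\Phi\in\Auteq(X)$. The
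\emph{categorical entropy} $\hcat(\Phi)$ of
Dimitrov--Haiden--Katzarkov--Kontsevich \cite{DHKK} counts the cones needed to
build $\Phi^nG$ from a generator $G$. The \emph{mass growth} $h_\sigma(\Phi)$
measures the iterates by means of a numerical stability condition
$\sigma\in\Stab_N(X)$. The third is $\log\rho(\numg{\Phi})$, where
$\rho(\numg{\Phi})$ is the spectral radius of $\Phi$ on the numerical
Grothendieck group. They always satisfy
\[
\log\rho(\numg{\Phi})\leq h_\sigma(\Phi)\leq\hcat(\Phi)
\]
(see Theorem~\ref{thm:lower}). By analogy with the theorem of Gromov and Yomdin
\cite{Gromov,Yomdin}, Kikuta and Takahashi \cite{KT} conjectured that the two
outer terms agree. When this holds for all $\Phi$, the variety $X$ is said to
have the \emph{Gromov--Yomdin (GY) property}.

The conjecture fails in general, but Yoshida \cite[Theorem 5.1]{Yoshida} proved
it whenever the Albanese morphism of $X$ is finite. That proof has two stages.
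The first settles abelian varieties, using the existence of stability
conditions with a mass--Hom bound \cite{LLLMPSZ,Cheng} and the stability of
simple semihomogeneous bundles \cite{FLZ}. The second is a reduction to the
first. A power of $\Phi$ is lifted to Kawamata's \'etale cover $B\times Y$ of
$X$, where $B$ is abelian and $Y$ is of general type. A further power is put in
a normal form by means of \cite{CL}, a factor of this normal form is extended
to $B\times\Alb(Y)$, and the spectral radii of the resulting functors are
compared.

In this paper, we replace both stages by one estimate for the given
autoequivalence of $D^b(X)$.

\subsection{Results}

Our first observation is valid on any smooth projective variety. For a
classical generator $G$, put $G^\omega=\{G\otimes\omega_X^k\mid k\in\ZZ\}$. Let
$\delta(G^\omega,E)$ be the number of shifted members of $G^\omega$ needed to
build $E$ up to a direct summand (see Definition~\ref{dfn:complexity}).

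\begin{introprop}[See Proposition~\ref{prop:twist}]\label{intro:twist}
Every $\Psi\in\Auteq(X)$ satisfies
\[
\hcat(\Psi)\leq\log\delta(G^\omega,\Psi G).
\]
\end{introprop}

No bound on the exponents $k$ is required. This is useful because, on a fixed
smooth projective variety, a vector bundle of rank $r$ can be built from $O(r)$
powers of an ample line bundle, whatever its Chern classes are
(see Lemma~\ref{lem:rank}).

The second ingredient converts dimensions of cohomology groups into Euler
characteristics.

\begin{introprop}[See Proposition~\ref{prop:orbit}]\label{intro:orbit}
Assume that $X$ has finite Albanese morphism. Let $F$ be a line bundle on an
orbit of an abelian subvariety of $\Aut^0(X)$, and let $\Psi\in\Auteq(X)$. Then
$\Psi F$ is a shift of a sheaf. If $\chi(X,\Psi F)\neq0$, then $H^*(X,\Psi F)$
is concentrated in one degree.
\end{introprop}

Together they give Yoshida's theorem in its full generality.

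\begin{introthm}[See Theorem~\ref{thm:main}]\label{intro:main}
If the Albanese morphism of a smooth projective variety $X$ is finite, then
\[
\hcat(\Phi)=h_\sigma(\Phi)=\log\rho(\numg{\Phi})
\]
for all $\Phi\in\Auteq(X)$ and all $\sigma\in\Stab_N(X)$.
\end{introthm}

The argument runs as follows. We pull $\Psi G$ back to $B\times Y$ and push
finitely many twists of it forward to $Y$. For a suitable $G$ from a fixed
finite list, Proposition~\ref{intro:orbit} shows that these direct images have
locally free cohomology sheaves of total rank $O(\norm{\numg{\Psi}})$. Since
$\omega_Y$ is ample, they are built from $O(\norm{\numg{\Psi}})$ powers of
$\omega_Y$, and it follows that $\Psi G$ is built from
$O(\norm{\numg{\Psi}})$ members of $G^\omega$. By
Proposition~\ref{intro:twist},
\[
e^{\hcat(\Psi)}\leq C\norm{\numg{\Psi}}
\]
with $C$ independent of $\Psi$. It remains to take $\Psi=\Phi^n$.

\begin{Rels}
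Before \cite{Yoshida}, the GY property had been established for several
classes, among them curves \cite{Kikuta}, varieties with $\pm K_X$ ample
\cite{KT}, and abelian surfaces and simple abelian varieties \cite{Yoshioka}.
For counterexamples, see \cite{FanCY,Ouchi}.

The closest work besides \cite{Yoshida} is that of Fan \cite{FanAb}, who proved
the abelian case independently and without stability conditions, along with
finer results on polynomial entropy. Fan writes the Fourier--Mukai kernel as a
finite pushforward of a line bundle, and bounds its cohomology by finitely many
Euler characteristics using the index theorem and polynomial interpolation.
When $Y$ is a point, our proof is a variant of this method; semihomogeneous
sheaves were already used to compute entropy by Yoshioka \cite{Yoshioka}. Fan's
theorem can replace the first stage of Yoshida's proof, but not the second.
The removal of the second stage is, to our knowledge, new.

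We share with \cite{Yoshida} the use of Kawamata's cover and of Rouquier's
isomorphism. On abelian varieties, statements of the type of
Proposition~\ref{intro:orbit} are known from the work of Mukai \cite{Mukai},
Orlov \cite{OrlovAb}, Polishchuk \cite{Polishchuk}, Gulbrandsen
\cite[Remark 3.6]{Gulbrandsen}, and de Jong--Olsson \cite{dJO}. Our proof
carries their ideas over to $X$, notably the use of negative $\Ext$ groups to
show that a complex is a sheaf. Lemma~\ref{lem:rank} combines Serre's count of
general sections with the splitting argument behind
\cite[Theorem 4]{OrlovGen}. Lemma~\ref{lem:reconstruction} is a relative form
of the use of the diagonal in \cite[Theorem 2.6]{DHKK}.

No result of \cite{Yoshida} or \cite{FanAb} is used below. We do not treat the
other topics of \cite{Yoshida}, such as the orbit escape principle and the
existence of autoequivalences of positive entropy.
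\end{Rels}

\begin{Out}
Section~\ref{sec:prelim} states the known results that we use.
Proposition~\ref{intro:twist} is proved in Section~\ref{sec:twist},
Proposition~\ref{intro:orbit} in Section~\ref{sec:orbit}, and
Theorem~\ref{intro:main} in Section~\ref{sec:main}.
\end{Out}

\begin{NoCon}
We work over $\CB$.
\begin{itemize}
\item $X$ is a smooth connected projective variety of dimension $d$, with
Albanese morphism $a_X\colon X\to\Alb(X)$. Points are closed points.
\item Pullbacks, pushforwards, and tensor products are derived, except where we
say otherwise. A sheaf on a closed subvariety of $X$ is also regarded as a
sheaf on $X$.
\item $\HC^q(E)$ is the $q$-th cohomology sheaf of $E$, and $H^q(X,E)$ is its
hypercohomology. We put $\hom^*(E,F)=\sum_q\dim\Ext^q(E,F)$ and
$\chi(E,F)=\sum_q(-1)^q\dim\Ext^q(E,F)$.
\item $N(X)$ is the quotient of $K_0(X)$ by the radical of $\chi$. We fix a
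norm on $N(X)_\RB$, and $\norm{\numg{\Psi}}$ is the operator norm of the map
induced by $\Psi$.
\end{itemize}
\end{NoCon}

\section{Preliminaries}\label{sec:prelim}

\subsection{Categorical entropy and mass growth}

We need the complexity of \cite{DHKK} with respect to a set of objects.

\begin{dfn}\label{dfn:complexity}
Let $\SC$ be a set of objects of a triangulated category. For an object $E$,
let $\delta(\SC,E)\in\ZZ_{\geq0}\cup\{\infty\}$ be the least length $\ell$ of a
tower
\[
0=E_0\longrightarrow E_1\longrightarrow\cdots\longrightarrow E_\ell
\]
in which the cone of each arrow is a shift of a member of $\SC$, and $E$ is a
direct summand of $E_\ell$. An object $G$ is a \emph{classical generator} if
$\delta(G,E)\coloneqq\delta(\{G\},E)$ is finite for all $E$.
\end{dfn}

The function $\delta(\SC,-)$ does not increase on passing to a direct summand.
It is subadditive in exact triangles, since towers can be concatenated by the
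octahedral axiom. Hence, if $\Theta$ is an exact functor and $\delta(\SC,E)$ is
finite, applying $\Theta$ to a tower for $E$ gives
\begin{equation}\label{eq:substitution}
\delta(\TC,\Theta E)\leq
\delta(\SC,E)\cdot\sup_{S\in\SC}\delta(\TC,\Theta S)
\end{equation}
for any set $\TC$ of objects of the target category.

\begin{thm}[{\cite[Theorem 4]{OrlovGen}}]\label{thm:generator}
The direct sum of any $d+1$ consecutive powers of a very ample line bundle on
$X$ is a classical generator of $D^b(X)$.
\end{thm}

\begin{thm}[{\cite[Lemma 2.5 and Theorem 2.6]{DHKK}}]\label{thm:entropy}
For $\Phi\in\Auteq(X)$ and a classical generator $G$, the two limits
\[
\hcat(\Phi)\coloneqq\lim_{n\to\infty}\frac1n\log\delta(G,\Phi^nG)
=\lim_{n\to\infty}\frac1n\log\hom^*(G,\Phi^nG)
\]
exist, agree, and do not depend on $G$. In particular,
$\hcat(\Phi^n)=n\hcat(\Phi)$ for $n\geq1$.
\end{thm}

Let $\Stab_N(X)$ be the set of Bridgeland stability conditions
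\cite{Bridgeland} whose central charge $Z$ factors through $N(X)$ and which
have the support property with respect to $N(X)$. If $E$ has
Harder--Narasimhan factors $A_1,\dots,A_s$ for $\sigma\in\Stab_N(X)$, its mass
is $m_\sigma(E)=\sum_i\abs{Z(A_i)}$. The mass growth of $\Phi$ is
\[
h_\sigma(\Phi)=\sup_{E\neq0}\,\limsup_{n\to\infty}
\frac1n\log m_\sigma(\Phi^nE).
\]
Stability conditions enter only through the following inequalities, which hold
on every smooth projective variety.

\begin{thm}[{\cite[Theorem 2.13]{KST},
\cite[Theorem 3.5 and Proposition 3.11]{Ikeda}}]\label{thm:lower}
Let $\Phi\in\Auteq(X)$. Then $\log\rho(\numg{\Phi})\leq\hcat(\Phi)$, and
$\log\rho(\numg{\Phi})\leq h_\sigma(\Phi)\leq\hcat(\Phi)$ for each
$\sigma\in\Stab_N(X)$.
\end{thm}

\subsection{Abelian varieties}

Let $W$ be an abelian variety, with translations $t_w$. A vector bundle
$U\neq0$ on $W$ is called \emph{semihomogeneous} if each $t_w^*U$ is isomorphic
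to $U\otimes\beta$ for some $\beta\in\Pic^0(W)$, and \emph{homogeneous} if one
can always take $\beta=\OO_W$. We view its slope $\mu(U)=c_1(U)/\rk U$ as a
Hermitian form on the tangent space of $W$. The \emph{index} of such a form is
the number of its negative eigenvalues.

\begin{thm}[{\cite[Theorem 4.17]{Mukai}}]\label{thm:homogeneous}
A homogeneous vector bundle on $W$ has a filtration whose quotients are line
bundles in $\Pic^0(W)$.
\end{thm}

The next lemma is the standard extension of Mumford's index theorem to
semihomogeneous bundles.

\begin{lem}\label{lem:index}
Let $U$ be semihomogeneous. If $\mu(U)$ is degenerate, then $\chi(W,U)=0$.
Otherwise $H^q(W,U)=0$ unless $q$ is the index of $\mu(U)$.
\end{lem}

\begin{proof}
For line bundles, see \cite[\S16]{Mumford}. In general, put $r=\rk U$ and
$M=(\det U)^r$, and let $v\colon W\to W$ be multiplication by $r$. If
$t_w^*U\cong U\otimes\beta$, then
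\[
t_w^*v^*U\cong v^*t_{rw}^*U\cong v^*U\otimes\beta^{r^2},
\qquad t_w^*M\cong M\otimes\beta^{r^2}.
\]
So $v^*U\otimes M^{-1}$ is homogeneous, and $v^*U$ is filtered by line bundles
of class $c_1(M)=r^2\mu(U)$. Now use that $H^q(W,U)$ is a direct summand of
$H^q(W,v^*U)$ and that $\chi(W,v^*U)=\deg(v)\chi(W,U)$.
\end{proof}

\subsection{Varieties with finite Albanese morphisms}

In this subsection, $a_X$ is assumed to be finite.

\begin{lem}\label{lem:orbits}
The group $\Aut^0(X)$ is an abelian variety. Every orbit $W\subset X$ of an
abelian subvariety $B'\subset\Aut^0(X)$ is a quotient of $B'$ by a finite
subgroup, and the restriction $\Pic^0(X)\to\Pic^0(W)$ is surjective.
\end{lem}

\begin{proof}
The connected group $\Aut^0(X)$ acts on $\Alb(X)$ by translations, through a
homomorphism $u\colon\Aut^0(X)\to\Alb(X)$. The identity component of $\Ker u$
preserves the finite fibres of $a_X$, so it is trivial. Thus $\Ker u$ is finite
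and $\Aut^0(X)$ is an abelian variety. The stabilizer of any point lies in
$\Ker u$, which gives the description of $W$. Finally, $a_X|_W$ is a translate
of a homomorphism with finite kernel, and the dual of such a homomorphism is
surjective.
\end{proof}

The abelian variety $R_X=\Aut^0(X)\times\Pic^0(X)$ acts on isomorphism classes
of objects of $D^b(X)$ by $(f,\alpha)\cdot E=f_*E\otimes\alpha$.

\begin{thm}[{\cite[Th\'eor\`eme 4.18]{Rouquier}; see also
\cite[Section 3]{PS}}]\label{thm:Rouquier}
For each $\Psi\in\Auteq(X)$, there is an automorphism $\varphi$ of the
algebraic group $R_X$ with $\Psi(\xi\cdot E)\cong\varphi(\xi)\cdot\Psi E$ for
all $\xi\in R_X$ and $E\in D^b(X)$.
\end{thm}

\begin{thm}[{\cite[Theorem 13]{Kawamata},
\cite[Theorem 3.2 and its proof]{Jiang}}]\label{thm:Kawamata}
One can write $X=(B\times Y)/\Gamma$. Here $B$ is an abelian variety, $Y$ is a
smooth projective variety of general type which is finite over an abelian
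variety, and $\Gamma$ is a finite group acting freely and diagonally, its
action on $B$ being by translations.
\end{thm}

Either factor may be a point. Being finite over an abelian variety, $Y$
contains no rational curve. A smooth projective variety of general type without
rational curves has ample canonical bundle \cite[Lemma 2.1]{DT}, so
\emph{$\omega_Y$ is ample}.

\section{Canonical twists and categorical entropy}\label{sec:twist}

This section makes no assumption on $a_X$. Recall that
$G^\omega=\{G\otimes\omega_X^k\mid k\in\ZZ\}$.

\begin{prop}\label{prop:twist}
If $G$ is a classical generator of $D^b(X)$ and $\Psi\in\Auteq(X)$, then
$\hcat(\Psi)\leq\log\delta(G^\omega,\Psi G)$.
\end{prop}

\begin{proof}
Put $\ell=\delta(G^\omega,\Psi G)$ and
$\GC_c=\{G\otimes\omega_X^k\mid\abs{k}\leq c\}$. A tower has finitely many
terms, so $\delta(\GC_c,\Psi G)=\ell$ for some $c$. Since $\Psi$ commutes with
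the Serre functor, we have
$\Psi(G\otimes\omega_X^k)\cong\Psi G\otimes\omega_X^k$. Hence
$\delta(\GC_{(m+1)c},\Psi S)\leq\ell$ for all $m\geq0$ and $S\in\GC_{mc}$. By
\eqref{eq:substitution} and induction on $m$, we get
$\delta(\GC_{mc},\Psi^mG)\leq\ell^m$. The long exact sequences of $\Ext$ groups
then give
\[
\hom^*(G,\Psi^mG)\leq
\ell^m\max_{\abs{k}\leq mc}\hom^*(G,G\otimes\omega_X^k).
\]
For any coherent sheaf $S$ and any line bundle $M$, one has
$h^q(X,S\otimes M^k)=O(k^d)$ as $k\to\infty$
\cite[Example 1.2.33]{Lazarsfeld}. Applied to the cohomology sheaves of
$G^\vee\otimes G$ and to $M=\omega_X^{\pm1}$, this shows that the maximum is
$O(m^d)$. Theorem~\ref{thm:entropy} now gives $\hcat(\Psi)\leq\log\ell$.
\end{proof}

When all powers of an ample line bundle are available, the complexity of a
vector bundle is controlled by its rank alone.

\begin{lem}\label{lem:rank}
Let $Y$ be a smooth projective variety of dimension $e$ with an ample line
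bundle $H$. Every vector bundle $V$ on $Y$ satisfies
\[
\delta(\{H^k\mid k\in\ZZ\},V)\leq(1+e+2e^2)\rk V.
\]
\end{lem}

\begin{proof}
We may assume that $e>0$ and $r=\rk V>0$. Choose $k$ such that $V\otimes H^k$
is globally generated. The $(r+e)$-tuples of sections that fail to span a given
fibre form a subset of codimension $e+1$, so a general tuple spans every fibre.
We obtain a surjection $(H^{-k})^{\oplus(r+e)}\to V$, whose kernel is a vector
bundle of rank $e$. Repeating this with the successive kernels gives an exact
sequence
\[
0\longrightarrow K\longrightarrow F_e\longrightarrow\cdots
\longrightarrow F_0\longrightarrow V\longrightarrow0
\]
in which each $F_i$ is a direct sum of powers of $H$, with $\rk F_0=r+e$ and
$\rk F_i=2e$ for $i>0$. In the exact triangle $F_\bullet\to V\to K[e+1]$, the
second arrow lies in $H^{e+1}(Y,V^\vee\otimes K)=0$. Therefore $V$ is a direct
summand of the complex $F_\bullet$, which is built from $r+e+2e^2$ powers
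of $H$.
\end{proof}

\section{Images of line bundles on orbits}\label{sec:orbit}

A line bundle on an orbit has a large stabilizer in $R_X$, and by
Theorem~\ref{thm:Rouquier} so does its image under any autoequivalence. This is
all that we need to know about the structure of autoequivalences of $D^b(X)$.

\begin{prop}\label{prop:orbit}
Assume that $a_X$ is finite. Let $F$ be a line bundle on an orbit
$W_0\subset X$ of an abelian subvariety $B_0\subset\Aut^0(X)$, let
$\Psi\in\Auteq(X)$, and put $E=\Psi F$.
\begin{enumerate}
\item $E$ is a shift of a nonzero coherent sheaf.
\item If $M$ is a line bundle on $X$ with $\chi(X,E\otimes M)\neq0$, then
$H^*(X,E\otimes M)$ is concentrated in one degree.
\end{enumerate}
\end{prop}

\begin{proof}
Put $g=\dim\Alb(X)$. By the theorem of the square, the map
\[
B_0\times\Pic^0(X)\longrightarrow\Pic^0(W_0),\qquad
(f,\alpha)\longmapsto f_*F\otimes F^{-1}\otimes\alpha|_{W_0}
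\]
is a homomorphism. Its kernel fixes $F$, and has dimension at least $g$ because
$\dim W_0=\dim B_0$. By Theorem~\ref{thm:Rouquier}, there is an abelian
subvariety $\Lambda\subset R_X$ with $\dim\Lambda\geq g$ which fixes $E$, and
hence fixes every $\HC^q(E)$. Let $B_1$ be the image of $\Lambda$ in
$\Aut^0(X)$, and let $T\subset\Pic^0(X)$ be the identity component of the
kernel of $\Lambda\to B_1$. Then $\dim B_1+\dim T\geq g$.

\medskip
\noindent\textbf{Step 1: The support of $E$ is a single $B_1$-orbit.}
Let $c\colon X\to\Alb(X)\to\widehat T$ be the composite of $a_X$ with the
surjection dual to $T\subset\Pic^0(X)$. Since $a_X$ is finite, the fibres of
$c$ have dimension at most $g-\dim T\leq\dim B_1$.

Let $\nu\colon\Sigma\to X$ be the normalization of an irreducible curve in
$\Supp E$. For some $q$, the underived pullback of $\HC^q(E)$ to $\Sigma$ has
rank $r>0$. It is unchanged by tensoring with $\nu^*\alpha$ for $\alpha\in T$,
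so taking determinants gives $\nu^*\alpha^r\cong\OO_\Sigma$. As $T$ is
divisible, $\nu^*$ vanishes on $T=c^*\Pic^0(\widehat T)$. Dually, the map
$\Alb(\Sigma)\to\widehat T$ is zero, so $c\circ\nu$ is constant.

The support of $E$ is connected because $\End(E)=\End(F)=\CB$. Since $c$
contracts every curve in it, it lies in one fibre of $c$, and
$\dim\Supp E\leq\dim B_1$. On the other hand, $\Supp E$ is a union of
$B_1$-orbits. These are closed and irreducible of dimension $\dim B_1$ by
Lemma~\ref{lem:orbits}, so each is an irreducible component of $\Supp E$. They
are disjoint, so there is only one. We denote it by $W$, with its reduced
structure, and write $\IC$ for its ideal sheaf.

\medskip
\noindent\textbf{Step 2: Invariant sheaves on $W$.}
Let $\UC$ be the class of nonzero coherent $\OO_W$-modules fixed by $\Lambda$.
The group $B_1$ acts transitively on the abelian variety $W$ by translations,
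so every member of $\UC$ is locally free and semihomogeneous. Let
$U,U'\in\UC$. For $(f,\alpha)\in\Lambda$, the translation $f$ changes both $U$
and $U'$ by the same line bundle $\alpha^{-1}|_W$. Hence $U^\vee\otimes U'$ is
homogeneous. By Theorem~\ref{thm:homogeneous}, it has trivial first Chern class
and contains a member of $\Pic^0(W)$, which extends to a member of $\Pic^0(X)$
by Lemma~\ref{lem:orbits}. Thus
\begin{equation}\label{eq:pair}
\mu(U)=\mu(U'),\qquad
\Hom(U,U'\otimes\alpha)\neq0\ \text{ for some }\alpha\in\Pic^0(X).
\end{equation}

\medskip
\noindent\textbf{Step 3: Proof of (1).}
Let $m\leq n$ be the lowest and the highest degree in which $E$ has a nonzero
cohomology sheaf. Put $U=\HC^n(E)/\IC\HC^n(E)$, and let $U'\subset\HC^m(E)$ be
the subsheaf of sections annihilated by $\IC$. The ideal $\IC$ is
$B_1$-invariant and acts nilpotently on these cohomology sheaves, so
$U,U'\in\UC$. By \eqref{eq:pair}, for some $\alpha\in\Pic^0(X)$ there is a
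nonzero map
\[
\HC^n(E)\twoheadrightarrow U\longrightarrow U'\otimes\alpha
\hookrightarrow\HC^m(E)\otimes\alpha.
\]
By Theorem~\ref{thm:Rouquier}, $E\otimes\alpha\cong\Psi(\xi\cdot F)$ for some
$\xi\in R_X$. Therefore
\begin{align*}
\Ext^{m-n}(F,\xi\cdot F)&\cong\Ext^{m-n}(E,E\otimes\alpha)\\
&\cong\Hom(\HC^n(E),\HC^m(E)\otimes\alpha)\neq0.
\end{align*}
Both $F$ and $\xi\cdot F$ are sheaves, which forces $m=n$.

\medskip
\noindent\textbf{Step 4: Proof of (2).}
After a shift, $E$ is a sheaf. Its finite filtration by the subsheaves
$\IC^kE$ has quotients in $\UC$. By \eqref{eq:pair}, $E\otimes M$ is then
filtered by semihomogeneous bundles on $W$ with a common slope $\mu$. We apply
Lemma~\ref{lem:index} to them. Since $\chi(X,E\otimes M)\neq0$, the form $\mu$
is nondegenerate. So all these bundles, and hence $E\otimes M$, have cohomology
only in the degree equal to the index of $\mu$.
\end{proof}

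\section{The Gromov--Yomdin equality for finite Albanese morphisms}
\label{sec:main}

\begin{thm}\label{thm:main}
Assume that $a_X$ is finite. Then $\hcat(\Phi)=\log\rho(\numg{\Phi})$ for all
$\Phi\in\Auteq(X)$, and this number equals $h_\sigma(\Phi)$ for all
$\sigma\in\Stab_N(X)$.
\end{thm}

The following data depend only on $X$, and are fixed for the rest of the paper.

\begin{setup}
With the notation of Theorem~\ref{thm:Kawamata}, put $P=B\times Y$. Let
$p\colon P\to X$ be the quotient map and $\pi\colon P\to Y$ the projection.
Since $p$ is \'etale, $p^*\omega_X\cong\pi^*\omega_Y$.

Translations of $B$ commute with $\Gamma$, so $B$ acts on $X$. For $y\in Y$,
the map $p_y=p(-,y)\colon B\to X$ is therefore an isogeny onto an orbit $W_y$
of the image of $B$ in $\Aut^0(X)$.

Choose a point $y_0\in Y$ and a line bundle $L$ on $X$ such that $L$ and $p^*L$
are very ample. For $0\leq j\leq2d$ and $E\in D^b(X)$, put
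\[
V_j(E)=\pi_*p^*(E\otimes L^j)\in D^b(Y),\qquad
A_j=p_{y_0*}p_{y_0}^*L^{-j}\in D^b(X).
\]
\end{setup}

\subsection{Direct images on the general-type factor}

We first rebuild $E$ from the complexes $V_j(E)$.

\begin{lem}\label{lem:reconstruction}
For each classical generator $G$ of $D^b(X)$, there is a constant $C_G$ with
the following property. If $E\in D^b(X)$ and all cohomology sheaves of
$V_0(E),\dots,V_{2d}(E)$ are locally free, then
\[
\delta(G^\omega,E)\leq C_G\max_{0\leq j\leq2d}\,\sum_q\rk\HC^q(V_j(E)).
\]
\end{lem}

\begin{proof}
The variety $P\times_YP=B\times B\times Y$ is smooth and projective of
dimension at most $2d$. Let $\pr_1,\pr_2$ be its projections to $P$, and let
$\Delta\cong P$ be its diagonal. The line bundle
$M=\pr_1^*p^*L\otimes\pr_2^*p^*L$ is very ample. By
Theorem~\ref{thm:generator},
\[
C_1=\delta(\{M^j\mid0\leq j\leq2d\},\OO_\Delta)<\infty.
\]
Consider the exact functor $K\mapsto p_*\pr_{2*}(K\otimes\pr_1^*p^*E)$. It
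sends $\OO_\Delta$ to $p_*p^*E$, of which $E$ is a direct summand by the trace
map. By the projection formula and flat base change, it sends $M^j$ to
$L^j\otimes p_*\pi^*V_j(E)$. So \eqref{eq:substitution} gives
\[
\delta(G^\omega,E)\leq
C_1\max_j\delta\bigl(G^\omega,L^j\otimes p_*\pi^*V_j(E)\bigr).
\]
Next, the exact functor $L^j\otimes p_*\pi^*(-)$ sends $\omega_Y^k$ to
$L^j\otimes p_*\OO_P\otimes\omega_X^k$. With respect to $G^\omega$, this object
has complexity at most $C_2=\max_j\delta(G,L^j\otimes p_*\OO_P)$ for every
$k\in\ZZ$. A second use of \eqref{eq:substitution} gives
\[
\delta(G^\omega,E)\leq
C_1C_2\max_j\delta\bigl(\{\omega_Y^k\mid k\in\ZZ\},V_j(E)\bigr).
\]
The complex $V_j(E)$ is an iterated extension of shifts of its cohomology
sheaves, and $\omega_Y$ is ample. Lemma~\ref{lem:rank} finishes the proof.
\end{proof}

Proposition~\ref{prop:orbit} supplies the local freeness and computes the
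ranks.

\begin{lem}\label{lem:free}
Let $\Psi\in\Auteq(X)$ and $0\leq j\leq2d$. For $i\in\ZZ$, put
$f_j(i)=\chi(\Psi(L^{-i}),A_j)$.
\begin{enumerate}
\item $f_j$ is a nonzero polynomial of degree at most $d$.
\item If $f_j(i)\neq0$, then the cohomology sheaves of $V_j(\Psi(L^{-i}))$ are
locally free, and their ranks add up to $\abs{f_j(i)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $b=\dim B$, $E=\Psi(L^{-i})$, and $V=V_j(E)$. Let $y\in Y$. Since $\pi$ is
flat, the derived fibre of $V$ at $y$ is
$V|_y=\mathbf{R}\Gamma(B,p_y^*(E\otimes L^j))$. Serre duality on $B$ and
adjunction give
\[
H^{b-q}(V|_y)^\vee\cong\Ext^q_B(p_y^*E,p_y^*L^{-j})
\cong\Ext^q_X(E,p_{y*}p_y^*L^{-j}).
\]
The Euler characteristic of $V|_y$ does not depend on $y$, so
$\chi(E,p_{y*}p_y^*L^{-j})=f_j(i)$ for every $y$.

The direct image of $\OO_B$ under the isogeny $B\to W_y$ is a direct sum of
members of $\Pic^0(W_y)$. Hence $p_{y*}p_y^*L^{-j}$ is a direct sum of line
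bundles $F_1,\dots,F_s$ on $W_y$, which have the same class in $N(X)$ by
Riemann--Roch. The objects $E_a=\Psi^{-1}F_a$ do not depend on $i$, and we
obtain
\begin{gather}
H^{b-q}(V|_y)^\vee\cong\bigoplus_{a=1}^sH^q(X,E_a\otimes L^i),
\label{eq:fibre}\\
\chi(X,E_a\otimes L^i)=f_j(i)/s\qquad(1\leq a\leq s).\label{eq:euler}
\end{gather}
By Proposition~\ref{prop:orbit}(1) and \eqref{eq:euler}, $f_j$ is $\pm s$ times
the Hilbert polynomial of a nonzero sheaf. This proves (1).

Suppose that $f_j(i)\neq0$. By Proposition~\ref{prop:orbit}(2) and
\eqref{eq:euler}, each $H^*(X,E_a\otimes L^i)$ lies in a single degree, whose
parity is determined by the sign of $f_j(i)$. By \eqref{eq:fibre}, $H^*(V|_y)$
lies in degrees of one parity and has total dimension $\abs{f_j(i)}$. Over the
local ring $\OO_{Y,y}$, the complex $V$ is quasi-isomorphic to a minimal
complex of free modules, whose term in degree $q$ has rank $\dim H^q(V|_y)$. No
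two adjacent terms are nonzero, so all its differentials vanish. As $y$ was
arbitrary, (2) follows.
\end{proof}

\subsection{Proof of the GY property}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D=d(2d+1)$, and fix $D+1$ disjoint sets $I_0,\dots,I_D$, each consisting
of $d+1$ consecutive integers. By Theorem~\ref{thm:generator}, each
$G_t=\bigoplus_{i\in I_t}L^{-i}$ is a classical generator.

Let $\Psi\in\Auteq(X)$. By Lemma~\ref{lem:free}(1), the polynomials
$f_0,\dots,f_{2d}$ attached to $\Psi$ have at most $D$ roots in total, so some
$I_t$ contains none of them. For this $t$, Proposition~\ref{prop:twist},
Lemma~\ref{lem:reconstruction}, and Lemma~\ref{lem:free}(2) give
\[
e^{\hcat(\Psi)}
\leq\sum_{i\in I_t}\delta\bigl(G_t^\omega,\Psi(L^{-i})\bigr)
\leq C_{G_t}\sum_{i\in I_t}\max_{0\leq j\leq2d}
\abs{\chi(\Psi(L^{-i}),A_j)}.
\]
The indices $t,i,j$ range over finite sets that do not depend on $\Psi$, and
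$\chi$ is a bilinear form on $N(X)_\RB$. So there is a constant $C$ such that
\[
e^{\hcat(\Psi)}\leq C\norm{\numg{\Psi}}
\qquad\text{for all }\Psi\in\Auteq(X).
\]
For $\Psi=\Phi^n$, this reads
$n\hcat(\Phi)\leq\log C+\log\norm{(\numg{\Phi})^n}$. Dividing by $n$ and
letting $n\to\infty$, we obtain $\hcat(\Phi)\leq\log\rho(\numg{\Phi})$ from
Gelfand's formula. All the inequalities in Theorem~\ref{thm:lower} are
therefore equalities.
\end{proof}

\end{document}
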